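\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{The threshold for the method of singular projection\\ via an explicit shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Detaille has shown that, for $0<s<1$ and $p\ge\ell$, there is a bounded $W^{s,p}$ map $u$
from the unit ball of $\R^\ell$ to $\R^\ell$ such that $(u-a)/|u-a|$ lies in $W^{s,p}$ for no
$a$ in that ball, even when $sp<\ell$. We give a short, elementary proof of this theorem.
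The counterexample is a shear by a lacunary cosine series, and one formula serves for all
$p\ge\ell$. No gluing and no uniform boundedness principle are needed, and the endpoint
$p=\ell$ requires no separate argument.

We also give a short proof, based on Newton interpolation, of his companion theorem that the
method of singular projection succeeds when $s\ge1$ and $sp<\ell$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M$ be a compact Riemannian manifold of dimension $m$, possibly with boundary, and let
$\N\subset\R^\nu$ be a compact submanifold. Linear operations such as convolution turn an
$\N$-valued Sobolev map into one that is merely $\R^\nu$-valued. The \emph{method of singular
projection} of Hardt and Lin~\cite{HL}, which builds on an averaging argument of Federer and
Fleming~\cite{FF}, is a way of restoring the constraint. Throughout, $1\le p<\infty$, the open
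ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We write $\B^\ell$ for the unit
ball of $\R^\ell$ and $e_1,\dots,e_\ell$ for the canonical basis.

In the model case, $\N=\mathbb S^{\ell-1}$ and $P(z)=z/|z|$. For a smooth $\R^\ell$-valued map
$u$ one has $|D(P\circ(u-a))|\lesssim|Du|/|u-a|$. If $p<\ell$, the $p$-th power of the right-hand
side is locally integrable in $a$, so $P\circ(u-a)$ has controlled $W^{1,p}$ energy for many
$a$. Following Detaille~\cite{D}, we consider the following class of projections.

\begin{definition}\label{def}
Let $2\le\ell\le\nu$, and let $\Sigma\subset\R^\nu\setminus\N$ be a finite\footnote{Finiteness
is implicit in \cite[Definition~1.1]{D}. It is stated in \cite[Lemma~2.2]{D}, on which the proof
given there relies.} union of closedly embedded submanifolds of codimension $\ell$. A smooth
retraction $P\colon\R^\nu\setminus\Sigma\to\N$ is an \emph{$\ell$-singular projection} if
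$|D^jP(z)|\le C_j\dist(z,\Sigma)^{-j}$ for all $j\ge1$ and $z\notin\Sigma$.
\end{definition}

The range of $s$ and $p$ in which the method works was determined in~\cite{D}. For $s\ge1$, it is
the one suggested by scaling.

\begin{theorem}[{\cite[Theorem~1.2]{D}}]\label{thm:pos}
Let $P$ be an $\ell$-singular projection, $s\ge1$, $sp<\ell$, and $\alpha>0$. Every
$u\in(W^{s,p}\cap L^\infty)(\M;\R^\nu)$ satisfies
\[
  \int_{B_\alpha}|P\circ(u-a)|_{W^{s,p}(\M)}^p\dd a\le C\,\|u\|_{W^{s,p}(\M)}^p,
\]
where $C$ depends only on $s$, $p$, $\M$, $P$, $\alpha$, and $\|u\|_{L^\infty}$.
\end{theorem}

For $0<s<1$, Detaille discovered that the threshold is $p<\ell$ instead of $sp<\ell$. Our main
purpose is to prove this in the following explicit form.

\begin{theorem}\label{thm:neg}
Let $\ell\ge2$, $0<s<1$, and $P(z)=z/|z|$ on $\R^\ell\setminus\{0\}$. The map
\begin{equation}\label{eq:u}
  u(x)=2x+\Bigl(\sum_{n\ge1}2^{-n-s\,n!}\cos\bigl(2^{n!}\pi x_1\bigr)\Bigr)e_2
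\end{equation}
belongs to $(W^{s,p}\cap L^\infty)(\B^\ell;\R^\ell)$ for every $1\le p<\infty$, and
\[
  P\circ(u-a)\notin W^{s,p}(\B^\ell;\R^\ell)
  \quad\text{for every $p\ge\ell$ and every $a$ with $|a|\le1$.}
\]
\end{theorem}

This contains \cite[Theorem~1.3]{D}, which asserts that some such map exists for each $p$ with
$sp<\ell\le p$. Here the map does not depend on $p$. It is also a homeomorphism of $\R^\ell$, so
each $P\circ(u-a)$ is defined and continuous away from a single point.

The idea is as follows. The $n$-th term of~\eqref{eq:u} is a fast oscillation in the direction
$e_2$. Its energy is of order $2^{-np}$ and is spread evenly over the domain. Since a shear
preserves volume, this energy is also spread evenly over the \emph{image}, so the picture is the
same near every $a$. Projecting multiplies the oscillation by about $1/|z|$, where $z=u(x)-a$,
as long as $|z|$ exceeds its amplitude $\delta_n$. The energy thus becomes at least of order
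\[
  2^{-np}\int_{\delta_n<|z|<1}\frac{\mathrm dz}{|z|^p}
  \gtrsim 2^{-np}\log\frac1{\delta_n}\gtrsim 2^{-np}\,n!,
\]
which is unbounded. Section~\ref{sec:neg} makes this computation rigorous, using only the
definition of the Gagliardo seminorm. It is independent of Sections~\ref{sec:proj}
and~\ref{sec:pos}, which prove Theorem~\ref{thm:pos}.

We end the introduction by comparing these proofs with earlier work.

\paragraph{The counterexample.}
The only earlier proof we know is that of \cite[Section~4]{D}. It clusters rescaled bumps into
patches, glues one patch for each point of a fine grid in the target, and concludes with the
nonlinear uniform boundedness principle of Monteil and Van Schaftingen~\cite{MVS}. The shear
replaces all three steps. Two ideas are kept from~\cite{D}: the Lipschitz constant of $P$ enters
the energy with the power $p$, and a cone with vertex $a$ yields a logarithm when $p=\ell$. In
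particular, Lemma~\ref{lem:geom} is a variant of \cite[Lemma~4.3]{D}, with a different proof.
Testing superposition operators on fast oscillations is classical, and is how one shows that
functions acting on Besov spaces are locally Lipschitz; see Igari~\cite{I} and Bourdaud~\cite{B}.
Lacunary series like the one in~\eqref{eq:u} go back to Weierstrass and Darboux, and rough shears
are a familiar source of examples in fluid mechanics~\cite{BT}.

\paragraph{The averaged estimate.}
For integer $s$ we use the same computation as~\cite{D}, justified by a cutoff. For noninteger
$s$, the proof in~\cite{D} follows Maz'ya and Shaposhnikova~\cite{MS}. It uses Hedberg's lemma,
the maximal function theorem, a fractional product estimate, and fractional Gagliardo--Nirenberg
inequalities. We use instead one inequality about finitely many points of $\R^\nu$
(Lemma~\ref{lem:chain}) and the description of $W^{s,p}$ by differences. Differences are a
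standard tool for superposition operators, see \cite[Chapter~5]{RS}, and exact discrete
Fa\`a di Bruno formulas can be found in~\cite{FL,DT}.

\section{Singular projections}\label{sec:proj}

In this section and the next, we fix an $\ell$-singular projection $P$ and numbers $\alpha,R>0$,
on which implicit constants may depend. Set $d(z)=\min\{1,\dist(z,\Sigma)\}$. This function is
$1$-Lipschitz and, since $\N$ is bounded,
\begin{equation}\label{eq:DP}
  |D^jP|\lesssim d^{-j}\quad\text{for each $j\ge0$.}
\end{equation}

\begin{lemma}
Let $z,w\in\R^\nu$ with $|z|\le R$. Then
\begin{align}
  \int_{B_\alpha}d(z-a)^{-q}\dd a&\lesssim1 &&\text{if $0<q<\ell$,}\label{eq:int}\\
  \int_{B_\alpha}|P(z-a)-P(w-a)|^p\dd a&\lesssim|z-w|^p &&\text{if $p<\ell$.}\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, a fixed compact part of $\Sigma$ can be covered by
$O(\varepsilon^{\ell-\nu})$ balls of radius $\varepsilon$. Hence
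$\{d<\varepsilon\}\cap B_{R+\alpha}$ has measure $O(\varepsilon^\ell)$. Summing over dyadic
$\varepsilon$ gives $d^{-q}\in L^1(B_{R+\alpha})$, which implies~\eqref{eq:int}.

For $z,w\notin\Sigma$ we have $|P(z)-P(w)|\lesssim|z-w|/d(z)$. This follows from the mean value
inequality if $|z-w|\le d(z)/2$, and from the boundedness of $P$ otherwise. Applying it to $z-a$
and $w-a$ and using~\eqref{eq:int} gives~\eqref{eq:lip}.
\end{proof}

Inserting~\eqref{eq:lip} in the Gagliardo seminorm recovers the known fact that the method works
for $0<s<1$ and $p<\ell$. The range of $p$ in Theorem~\ref{thm:neg} is therefore sharp.

\section{The case $s\ge1$}\label{sec:pos}

We use two classical facts about functions on $\R^m$. The first is the Gagliardo--Nirenberg
inequality of integer order~\cite{N}: for integers $1\le i\le j$ and $f\in W^{j,p}\cap L^\infty$,
\begin{equation}\label{eq:GN}
  \|D^if\|_{L^{jp/i}}\lesssim\|f\|_{L^\infty}^{1-i/j}\|D^jf\|_{L^p}^{i/j}.
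\end{equation}
For the second, let $\Delta_hf(x)=f(x+h)-f(x)$. Given $1\le q<\infty$, $\tau>0$, an integer
$j>\tau$, and $f\in L^q$, put
\[
  \mathcal E^{\tau,q}_j(f)=\int_{\R^m}|f|^q
  +\int_{\R^m}\int_{\R^m}\frac{|\Delta_h^jf(x)|^q}{|h|^{m+\tau q}}\dd x\dd h\in[0,\infty].
\]
Different choices of $j>\tau$ give comparable quantities. If $\tau$ is not an integer, they are
finite exactly when $f\in W^{\tau,q}$, and are comparable to $\|f\|_{W^{\tau,q}}^q$. See
\cite[Sections~2.2.2, 2.5.7, and~2.5.12]{T}.

The next lemma takes the place of the chain rule. For a map $z$ defined on $\{0,\dots,k+1\}$, we
write $\Delta^jz=\sum_{i=0}^j(-1)^{j-i}\binom ji z(i)$.

\begin{lemma}\label{lem:chain}
Let $k\ge1$ be an integer, $1\le r\le k+1$, and $rp<\ell$. For every
$z\colon\{0,\dots,k+1\}\to\R^\nu$ with $|z|\le R$,
\[
  \int_{B_\alpha}\bigl|\Delta^{k+1}\bigl(P\circ(z-a)\bigr)\bigr|^p\dd a
  \lesssim|\Delta^{k+1}z|^p+\sum_{j=1}^k|\Delta^jz|^{rp/j}.
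\]
\end{lemma}

\begin{proof}
The Newton polynomial $Q(t)=\sum_{j=0}^k\binom tj\Delta^jz$ agrees with $z$ at $0,\dots,k$, and
$z(k+1)-Q(k+1)=\Delta^{k+1}z$. Put $f_a=P\circ(Q-a)$ and
$\eta=\max_{1\le j\le k}|\Delta^jz|^{1/j}$. By~\eqref{eq:lip}, applied to $z(k+1)$ and $Q(k+1)$,
it suffices to show that $\int_{B_\alpha}|\Delta^{k+1}f_a|^p\dd a\lesssim\eta^{rp}$.
By~\eqref{eq:int}, this follows once we prove that, for almost every $a$,
\begin{equation}\label{eq:pt}
  |\Delta^{k+1}f_a|\lesssim(\eta/\rho)^r,\qquad\text{where }\rho=d(z(0)-a)\in(0,1].
\end{equation}

We have $\eta\lesssim1$, and $Q^{(j)}$ involves only the differences of order at least $j$. Hence
there is $K=K(k,R)\ge1$ such that $|Q^{(j)}|\le K\eta^j$ on $[0,k+1]$ for all $j\ge1$.

If $\rho\le2(k+1)K\eta$, then~\eqref{eq:pt} holds because $P$ is bounded. Otherwise,
$d(Q-a)\ge\rho/2$ on $[0,k+1]$, so $f_a$ is smooth there. Its derivative of order $k+1$ is a
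linear combination of terms $D^iP(Q-a)[Q^{(j_1)},\dots,Q^{(j_i)}]$ with $j_1,\dots,j_i\ge1$ and
$j_1+\dots+j_i=k+1$. By~\eqref{eq:DP}, each of them is $O(\rho^{-i}\eta^{k+1})$. Since
$\eta\le\rho\le1$,
\[
  |\Delta^{k+1}f_a|\le\sup_{[0,k+1]}|f_a^{(k+1)}|\lesssim(\eta/\rho)^{k+1}\le(\eta/\rho)^r.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Cover $\M$ by finitely many charts onto balls or half-balls. In each chart, extend $u$ to $\R^m$
by an operator that is bounded on both $W^{s,p}$ and $L^\infty$. As the seminorm does not see
constants, it is enough to prove that
\begin{equation}\label{eq:goal}
  \int_{B_\alpha}\|v_a\|_{W^{s,p}(\R^m)}^p\dd a\lesssim\|u\|_{W^{s,p}(\R^m)}^p,
  \qquad v_a=P\circ(u-a)-P(-a),
\end{equation}
for $u\in W^{s,p}(\R^m;\R^\nu)$ with $|u|\le R$. Since $\Sigma$ is a null set, Tonelli's theorem
shows that, for almost every $a$, the map $v_a$ is defined almost everywhere. By~\eqref{eq:lip},
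\begin{equation}\label{eq:Lp}
  \int_{B_\alpha}\|v_a\|_{L^p}^p\dd a\lesssim\|u\|_{L^p}^p.
\end{equation}

Suppose first that $k<s<k+1$ for an integer $k\ge1$. Choose $r\in(s,k+1]$ with $rp<\ell$. For
$1\le j\le k$, set $q_j=rp/j$ and $\tau_j=sj/r$, so that
\[
  q_j>p,\qquad \tau_j<j,\qquad \tau_jq_j=sp.
\]
Apply Lemma~\ref{lem:chain} to $z(i)=u(x+ih)$ and integrate against $|h|^{-m-sp}\dd x\dd h$.
Together with~\eqref{eq:Lp}, this gives
\[
  \int_{B_\alpha}\mathcal E^{s,p}_{k+1}(v_a)\dd a
  \lesssim\mathcal E^{s,p}_{k+1}(u)+\sum_{j=1}^k\mathcal E^{\tau_j,q_j}_j(u).
\]
Because $\tau_j<j$, we may raise the order of the differences from $j$ to $k+1$. Because $u$ is
bounded, we may then lower the exponent from $q_j$ to $p$:
\[
  \mathcal E^{\tau_j,q_j}_j(u)\lesssim\mathcal E^{\tau_j,q_j}_{k+1}(u)
  \le(2^{k+1}R)^{q_j-p}\,\mathcal E^{s,p}_{k+1}(u).
\]
This proves~\eqref{eq:goal}.

Suppose now that $s=k$ is an integer. For $0<\varepsilon<1/3$, let $\chi_\varepsilon$ be the
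mollification at scale $\varepsilon$ of the indicator function of $\{d>2\varepsilon\}$. It
vanishes on $\{d<\varepsilon\}$ and equals $1$ on $\{d>3\varepsilon\}$. Thus
$P_\varepsilon=\chi_\varepsilon P$ is smooth on $\R^\nu$ and satisfies~\eqref{eq:DP} uniformly in
$\varepsilon$. The chain rule up to order $k$ applies to $P_\varepsilon\circ(u-a)$, as one sees by
mollifying $u$ and using~\eqref{eq:GN}. With Young's inequality, it yields
\begin{equation}\label{eq:dom}
  \sum_{j=1}^k\bigl|D^j\bigl(P_\varepsilon\circ(u-a)\bigr)\bigr|^p
  \lesssim d(u-a)^{-kp}\sum_{1\le i\le j\le k}|D^iu|^{jp/i}.
\end{equation}
By~\eqref{eq:int} and~\eqref{eq:GN}, the integral of the right-hand side over
$\R^m\times B_\alpha$ is $\lesssim\|u\|_{W^{k,p}}^p$. In particular, this side is integrable in
$x$ for almost every $a$. At almost every $x$ with $u(x)-a\notin\Sigma$, the derivatives on the
left are independent of $\varepsilon$ once $\varepsilon$ is small. For almost every $a$, they
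therefore converge in $L^p$ by dominated convergence, while
$P_\varepsilon\circ(u-a)\to P\circ(u-a)$ in $L^1_{\mathrm{loc}}$. Their limits are the weak
derivatives of $v_a$ and obey the bound~\eqref{eq:dom}. With~\eqref{eq:Lp}, this
proves~\eqref{eq:goal}.
\end{proof}

\section{The case $0<s<1$}\label{sec:neg}

In this section $P(z)=z/|z|$, implicit constants depend only on $\ell$, $s$, and $p$, and
\[
  |v|_{W^{s,p}}^p=\int_{\B^\ell}\int_{\B^\ell}\frac{|v(x)-v(y)|^p}{|x-y|^{\ell+sp}}\dd y\dd x.
\]
With $h_n=2^{-n!}$ and $\delta_n=2^{-n}h_n^s$, the map~\eqref{eq:u} reads
\[
  u(x)=2x+g(x_1)e_2,\qquad g(t)=\sum_{n\ge1}\delta_n\cos(\pi t/h_n).
\]
The function $g$ is continuous and $|g|\le\sum_n\delta_n<1$. We also set
\[
  E_n=\{t\in\R:\dist(t,2h_n\mathbb Z)\le h_n/3\}.
\]
The first lemma says that, at the scale $h_n$, the increments of $u$ come from the $n$-th term of
the series.

\begin{lemma}\label{lem:incr}
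For all sufficiently large $n$, if $x_1\in E_n$ and $y\in B_{h_n/6}(x+h_ne_1)$, then
\[
  u(x)-u(y)=\delta_n(\theta e_2+\zeta)
  \quad\text{with $\tfrac12\le\theta\le2$ and $|\zeta|\le\tfrac18$.}
\]
\end{lemma}

\begin{proof}
Modulo $2$, we have $x_1/h_n\in[-\frac13,\frac13]$ and $y_1/h_n\in[\frac12,\frac32]$. Hence
$\theta=\cos(\pi x_1/h_n)-\cos(\pi y_1/h_n)$ lies in $[\frac12,2]$. The map $2x$ and the terms of
index less than $n$ have total Lipschitz constant at most $(2+\pi)/h_{n-1}$. The terms of index
greater than $n$ have total amplitude at most $h_{n+1}^s$. Since $|x-y|\le2h_n$,
$h_{n-1}=h_n^{1/n}$, and $h_{n+1}\le h_n^2$, the remainder satisfies
\[
  |\zeta|\le\frac{11\,h_n/h_{n-1}+2h_{n+1}^s}{\delta_n}
  \le2^n\bigl(11\,h_n^{1-s-1/n}+2h_n^s\bigr)\longrightarrow0.\qedhere
\]
\end{proof}

The second lemma says that $P$ magnifies such increments in a cone around $e_1$.

\begin{lemma}\label{lem:geom}
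Let $z,w\in\R^\ell$ satisfy $z-w=\delta(\theta e_2+\zeta)$ with $\frac12\le\theta\le2$ and
$|\zeta|\le\frac18$. If $0<\delta\le z_1$ and $|z|\le2z_1$, then $w\ne0$ and
$|P(z)-P(w)|\ge\delta/(40z_1)$.
\end{lemma}

We check this inequality after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
The map $u$ is bounded on $\B^\ell$. Since $0<s<1$, scaling gives
\[
  |\cos(\pi x_1/h_n)|_{W^{s,p}}^p
  \lesssim\int_{\R^\ell}\frac{\min\{1,|\xi|/h_n\}^p}{|\xi|^{\ell+sp}}\dd\xi\lesssim h_n^{-sp}.
\]
By Minkowski's inequality, $|u|_{W^{s,p}}\lesssim1+\sum_n2^{-n}<\infty$.

Now let $p\ge\ell$ and $|a|\le1$. The map $u$ is a homeomorphism of $\R^\ell$, with inverse
$b\mapsto\frac12(b-g(b_1/2)e_2)$. In particular $|u^{-1}(a)|<1$, so for some $r\in(0,1)$ the set
$u^{-1}(\overline{B_{2r}(a)})$ is a compact subset of $\B^\ell$. We use the variable
\[
  z=u(x)-a,\qquad\text{for which}\quad z_1=2x_1-a_1\quad\text{and}\quad
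  \mathrm dz=2^\ell\dd x.
\]
The last identity is Fubini's theorem: for fixed $x_1$, the other coordinates are doubled and
translated. Let
\[
  T_n=(2E_n-a_1)\cap(\delta_n,r),\qquad A_n=\{x\in\R^\ell: z_1\in T_n,\ |z|\le2z_1\}.
\]
The set $A_n$ lies in the compact set above. Take $n$ large, $x\in A_n$, and
$y\in B_{h_n/6}(x+h_ne_1)$. Then $x,y\in\B^\ell$, $|x-y|\le2h_n$, and the two lemmas give
\[
  |P(u(x)-a)-P(u(y)-a)|\ge\frac{\delta_n}{40z_1}.
\]
Keep only these pairs $(x,y)$ in the seminorm. The section of the cone $\{|z|\le2z_1\}$ at
$z_1=t$ has measure proportional to $t^{\ell-1}$, so
\[
  |P\circ(u-a)|_{W^{s,p}}^p
  \gtrsim\frac{\delta_n^p}{h_n^{sp}}\int_{A_n}\frac{\mathrm dx}{z_1^p}
  \gtrsim2^{-np}\int_{T_n}t^{\ell-1-p}\dd t
  \ge2^{-np}\int_{T_n}\frac{\mathrm dt}{t}.
\]
The last step uses $p\ge\ell$ and $r<1$.

The periodic set $2E_n-a_1$ fills one third of every interval of length $4h_n$. For $n$ large we
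have $4h_n\le\delta_n<r/2$. Then $(\delta_n,r/2)$ is covered by consecutive intervals of length
$4h_n$ inside $[\delta_n,r]$, and on each of them $1/t$ varies by a factor of at most $2$. Hence
$\int_{T_n}\mathrm dt/t\ge\frac16\log\frac{r}{2\delta_n}$, and
\[
  |P\circ(u-a)|_{W^{s,p}}^p\gtrsim2^{-np}\Bigl(s\,n!\log2+\log\frac r2\Bigr).
\]
The right-hand side tends to infinity with $n$, so the seminorm is infinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
The alternating form $z\wedge w=z_1w_2-z_2w_1$ satisfies $|z\wedge w|\le|z||w|$ for all vectors.
Under our assumptions,
$|z\wedge w|=\delta|\theta z_1+z\wedge\zeta|\ge\delta z_1/4$, so $w\ne0$. Also
$|w|\le|z|+3\delta\le5z_1$. Therefore
\[
  |P(z)-P(w)|\ge\bigl|P(z)\wedge\bigl(P(w)-P(z)\bigr)\bigr|
  =\frac{|z\wedge w|}{|z||w|}\ge\frac{\delta}{40z_1}.\qedhere
\]
\end{proof}

We close with the observation, made in~\cite{D}, that counterexamples are dense in
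$W^{s,p}(\B^\ell;\R^\ell)$ when $sp<\ell\le p$. This too follows from the explicit map. Let $f$ be
smooth on $\overline{\B^\ell}$, let $\chi\in C_c^\infty(B_2)$ equal $1$ on $\B^\ell$, and for
$0<\varepsilon<\frac12$ put
\[
  f_\varepsilon(x)=f(x)+w_\varepsilon(x/\varepsilon),\qquad
  w_\varepsilon(x)=\chi(x)\bigl(u(x)-f(\varepsilon x)\bigr).
\]
The proof that $u\in W^{s,p}$ applies on any ball, so the maps $w_\varepsilon$ are bounded in
$W^{s,p}(\R^\ell)$. By scaling, $\|f_\varepsilon-f\|_{W^{s,p}}^p=O(\varepsilon^{\ell-sp})\to0$. On
$B_\varepsilon$ we have $f_\varepsilon(x)=u(x/\varepsilon)$, so
$P\circ(f_\varepsilon-a)\notin W^{s,p}$ whenever $|a|\le1$. As smooth maps are dense, the claim
follows.

\end{document}
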